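\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\newcommand{\zh}{\hat{0}}
\newcommand{\oh}{\hat{1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\comp}{comp}

\begin{document}
\pagestyle{plain}

\title{Schur coefficients of locally rank-symmetric posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chains of a graded poset $P$ are enumerated by a quasisymmetric function $F_P$, which is symmetric if every interval of $P$ is rank-symmetric. Stanley conjectured in 1996 that $F_P$ is Schur positive when $P$ is also Cohen--Macaulay. We disprove the conjecture and determine which Schur coefficients it predicts correctly. The coefficient of a hook is a rank-selected Betti number, and so is nonnegative. We prove that all the other coefficients can be prescribed arbitrarily and simultaneously, with $P$ shellable. In particular, up to an additive constant, any symmetric sequence of integers gives the sizes of the nontrivial ranks of such a poset. We also exhibit a shellable, locally self-dual lattice with rank sizes $1,36,35,36,1$, a counterexample of least possible rank. The main construction turns the acyclicity of Whitney homology into a rule for exchanging the elements of a poset.
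\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and all our posets are finite. A poset $P$ is {\em graded of rank $n$} if it has a minimum $\zh$ and a maximum $\oh$, and all its maximal chains have length $n$. The rank of $x\in P$ is denoted $\rk x$, and the {\em rank numbers} of $P$ are
$$
W_i(P)=\#\{x\in P \mid \rk x=i\}.
$$
Given $S=\{s_1<\cdots<s_k\}\subseteq[n-1]$, let $\alpha_P(S)$ count the chains $x_1<\cdots<x_k$ with $\rk x_i=s_i$ for all $i$. Associate with $S$ the composition
$$
\comp(S)=(s_1,s_2-s_1,\ldots,n-s_k).
$$
Ehrenborg~\cite{Ehr96} collected these numbers in the generating function
$$
F_P=\sum_{S\subseteq[n-1]}\alpha_P(S)\,M_{\comp(S)},
$$
where $M_\gamma$ is a monomial quasisymmetric function. For example, the product of chains of lengths $1$ and $2$ has
$$
F_P=M_{(3)}+2M_{(1,2)}+2M_{(2,1)}+3M_{(1,1,1)}=s_{(3)}+s_{(2,1)}.
$$

Call $P$ {\em rank-symmetric} if $W_i(P)=W_{n-i}(P)$ for all $i$, and {\em locally rank-symmetric} if each of its closed intervals is rank-symmetric. The latter holds, in particular, if $P$ is {\em locally self-dual}, meaning that each closed interval is isomorphic to its dual. Stanley~\cite{Sta96} observed that $F_P$ is a symmetric function when $P$ is locally rank-symmetric. We can then expand it in Schur functions as
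$$
F_P=\sum_{\la\vdash n}c_\la(P)\,s_\la .
$$

\begin{conj}[{\cite[\S2]{Sta96}}]\label{conj}
If $P$ is Cohen--Macaulay and locally rank-symmetric, then $c_\la(P)\ge0$ for all $\la$.
\end{conj}

The conjecture holds for the classical examples. A product of chains has $F_P=h_\mu$. For the subgroup lattice of a finite abelian $p$-group, the coefficients are values of Kostka polynomials~\cite{Sta96}. For noncrossing partition lattices~\cite{Sta97} and posets of shuffles~\cite{SiSt99}, positivity comes from an action of the symmetric group on the maximal chains.

We know of no published counterexample. The nearest related results concern Koszul algebras, where Jacobi--Trudi determinants in the Hilbert function can be negative; see Reiner and Welker~\cite{RW05}. Stembridge's counterexample to the Neggers conjecture~\cite{Ste07} shows that this happens even for affine semigroup rings, and the intervals of a Koszul affine semigroup are self-dual and Cohen--Macaulay~\cite{PRS98}. This offers an indirect route to the failure of Conjecture~\ref{conj}, which we have not seen pointed out. It does not let one choose the rank or the partition, and we make no use of it.

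A {\em hook} is a partition of the form $(n-k,1^k)$. For hooks the conjectured inequality is true and well known, since the coefficient is a Betti number. Our main result is that the remaining coefficients satisfy no condition at all.

\begin{thm}\label{main}
Let $n\ge2$, and choose an integer $c_\la$ for each partition $\la\vdash n$ which is not a hook. There is a shellable, locally rank-symmetric poset $P$ of rank $n$ such that $c_\la(P)=c_\la$ for all of these $\la$.
\end{thm}

Our construction has parallels in the work of Sagan and Sundaram~\cite{SS25} on ordered set partitions. They compute homology from the acyclicity of Whitney homology, a technique introduced in~\cite{Sun94}. They also exploit the fact that their poset is a poset of chains, so that the underlying poset enters only through the {\em lengths} of its chains. Similarly, posets built from multichains have flag numbers $\alpha_P(S)$ which depend only on $\#S$, and these contribute nothing but hooks. We then use the acyclicity relation, in its numerical form, to exchange elements of such a poset for others. The exchange is invisible in most intervals and has a prescribed effect on the rest.

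Here is a guide to the paper. Section~\ref{hrs} explains the special role of hooks, and Section~\ref{lat} contains a small counterexample.
\begin{itemize}
\item Theorem~\ref{Lk} gives shellable, locally self-dual lattices of rank $4$ which are not rank-unimodal.
\end{itemize}
The next two sections develop the tools for the general construction.
\begin{itemize}
\item Theorem~\ref{LayerShell} is a shellability criterion for the {\em layered posets} of Section~\ref{lp}.
\item Lemma~\ref{Exchange} in Section~\ref{wh} is the exchange rule.
\end{itemize}
These are combined in Section~\ref{psc}.
\begin{itemize}
\item Theorem~\ref{Realize} realizes signed path counts as flag numbers, and Theorem~\ref{main} follows.
\item Corollary~\ref{Skew} shows that a skew Schur function always pairs nonnegatively with $F_P$ if and only if its shape contains no $2\times2$ square.
\item Corollary~\ref{RankNos} describes the possible rank numbers up to an additive constant.
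\end{itemize}

\section{Hooks and rank-selection}
\label{hrs}

Our references for posets and for symmetric functions are~\cite[Chapter 3]{EC1} and~\cite[Chapter 7]{EC2}. The {\em order complex} of a poset is the simplicial complex of its chains.

A {\em shelling} of a pure simplicial complex is an ordering of its facets with the following property. Each facet $F$ has a subset $R(F)$, its {\em restriction}, such that a subset of $F$ lies in no earlier facet exactly when it contains $R(F)$. For instance, a connected graph has a shelling which begins with any given edge. A graded poset $P$ is {\em shellable} if the order complex of $P\setminus\{\zh,\oh\}$ has a shelling. Such a poset is Cohen--Macaulay over every field~\cite{Bjo80}.

Put
$$
\beta_P(S)=\sum_{T\subseteq S}(-1)^{\#S-\#T}\alpha_P(T).
$$
If $P$ is Cohen--Macaulay, then $\beta_P(S)$ is the dimension of the top reduced homology of the subposet with ranks in $S$, and so is nonnegative~\cite{Bac80}. The same alternating sum gives the Schur function of the rim hook whose row lengths, from bottom to top, form $\comp(S)$:
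\begin{equation}\label{ribbon}
r_S=\sum_{T\subseteq S}(-1)^{\#S-\#T}h_{\comp(T)}.
\end{equation}
The next result is essentially contained in~\cite{Sta96}. In its statement, $\langle\cdot,\cdot\rangle$ is the Hall inner product.

\begin{prop}[\cite{Sta96}]\label{Dict}
A locally rank-symmetric poset $P$ of rank $n$ has the following properties.
\begin{enumerate}
\item[(a)] The function $F_P$ is symmetric, and $\langle F_P,h_{\comp(S)}\rangle=\alpha_P(S)$.
\item[(b)] We have $\langle F_P,r_S\rangle=\beta_P(S)$. In particular, $c_{(n-k,1^k)}(P)=\beta_P([k])$.
\item[(c)] For $1\le k\le n/2$ we have $c_{(n-k,k)}(P)=W_k(P)-W_{k-1}(P)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Fix all elements of a chain except $x_i$. The number of choices for $x_i$ is a rank number of $[x_{i-1},x_{i+1}]$, where $x_0=\zh$ and $x_{k+1}=\oh$. So $\alpha_P(S)$ is unchanged when two adjacent parts of $\comp(S)$ are switched. The second claim is the duality of the bases $m_\la$ and $h_\la$.

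\medskip

(b) Apply (a) to~\eqref{ribbon}, and note that $r_{[k]}=s_{(n-k,1^k)}$.

\medskip

(c) Apply (a) to $s_{(n-k,k)}=h_kh_{n-k}-h_{k-1}h_{n-k+1}$.
\end{proof}

Thus Conjecture~\ref{conj} is true for hooks, and hence for $n\le3$. We will also need three standard facts about symmetric functions.

\begin{lem}\label{Hooks}
Let $G$ be a symmetric function of degree $n$, and let $\theta$ be a skew shape with $n$ cells.
\begin{enumerate}
\item[(a)] If the coefficient of $M_\gamma$ in $G$ depends only on the number $\ell(\gamma)$ of parts of $\gamma$, then $G$ is a linear combination of hook Schur functions.
\item[(b)] If $\theta$ contains no $2\times2$ square, then $s_\theta$ is a sum of functions $r_S$.
\item[(c)] If $\theta$ contains a $2\times2$ square, then no hook occurs in the Schur expansion of $s_\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A semistandard tableau of hook shape and given content is determined by its first column. So the coefficient of $M_\gamma$ in $s_{(n-k,1^k)}$ is $\binom{\ell(\gamma)-1}{k}$. For $0\le k\le n-1$, these binomial coefficients form a basis for the functions of $\ell(\gamma)\in[n]$.

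\medskip

(b) The components of $\theta$ are rim hooks. By~\eqref{ribbon}, a product of two rim hook Schur functions is a sum of two such functions.

\medskip

(c) In a Littlewood--Richardson filling of hook content, each entry greater than $1$ occurs once, and these entries increase along the reverse reading word. The two lower cells of a $2\times2$ square would both hold such entries, and the larger would be read first.
\end{proof}

\section{A lattice of rank $4$}
\label{lat}

By Proposition~\ref{Dict} (c), a counterexample of rank $4$ must satisfy $W_2<W_1$. We construct one by gluing a poset to its dual.

Fix $k\ge7$ and let $D=\{0,1,3\}\subseteq\mathbb{Z}/k\mathbb{Z}$. The six nonzero differences of elements of $D$ are distinct. With $i,j\in\mathbb{Z}/k\mathbb{Z}$, let $H$ have the elements
$$
\text{rank 1: } x,\ a_{j,t}\ (j\notin D,\ t\in[3]);\qquad
\text{rank 2: } u_i,\ v_j;\qquad
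\text{rank 3: } p_i,\ q_j,
$$
and the covers
$$
x\lessdot u_i,\quad x\lessdot v_j,\quad a_{j,t}\lessdot v_j,\quad
u_i\lessdot p_i,\quad v_j\lessdot q_j,\quad u_i\lessdot q_j\ \text{ if } j-i\in D.
$$
Let $H^*=\{y^*\mid y\in H\}$ be the dual of $H$. Form $L_k$ from $H$ and $H^*$ by making the identifications
$$
x=p_0^*,\qquad u_0=u_0^*,\qquad p_0=x^*,
$$
taking the order generated by the covers of both posets, and adjoining $\zh$ and $\oh$. This poset is graded of rank $4$, and $y\leftrightarrow y^*$ is an anti-automorphism.

\begin{thm}\label{Lk}
The poset $L_k$ satisfies the following.
\begin{enumerate}
\item[(a)] It is locally self-dual.
\item[(b)] It is a lattice.
\item[(c)] It is shellable.
\item[(d)] Its rank numbers are $1,\ 5k-9,\ 4k-1,\ 5k-9,\ 1$, and
$$
F_{L_k}=s_{(4)}+(5k-10)\,s_{(3,1)}+(8-k)\,s_{(2,2)}+(k+1)\,s_{(2,1,1)}.
$$
\end{enumerate}
In particular, $L_k$ is a counterexample to Conjecture~\ref{conj} for every $k\ge9$.
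\end{thm}
\begin{proof}
(a) Intervals of rank at most $2$ are self-dual, and so is $L_k$. By symmetry it remains to treat $[\zh,z]$ for each coatom $z$. We view the open interval $(\zh,z)$ as a bipartite graph on ranks $1$ and $2$.

If $z=p_i$ with $i\ne0$, or if $z=a_{j,t}^*$, then the graph is a single edge.

If $z=q_j$, then the graph consists of an edge with three leaves attached at each end. This central edge is $x\lessdot v_j$ when $j\notin D$, the other atoms being the $a_{j,t}$. It is $x\lessdot u_0$ when $j\in D$, the other atoms being $q_0^*,q_1^*,q_3^*$.

If $z=x^*$, then the graph has an edge $q_j^*\lessdot u_i^*$ whenever $j-i\in D$, together with a leaf $p_i^*$ at each $u_i^*$ and a leaf $v_j^*$ at each $q_j^*$. It is connected because $0,1\in D$. The map $u_i^*\leftrightarrow q_{-i}^*$, $p_i^*\leftrightarrow v_{-i}^*$ interchanges its two sides.

So in each case the interval is self-dual.

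\medskip

(b) A bounded poset is a lattice provided that any two elements which cover a common element have a join~\cite[Lemma 2.1]{BEZ90}. Two coatoms have join $\oh$.

The only elements of rank $2$ lying under more than one coatom are the $u_i$ and the $v_j^*$ with $j\notin D$. An element $v_j^*$ shares no coatom except $x^*$ with another element of rank $2$. Two of the $u_i$ share at most one coatom, since the differences in $D$ are distinct. So any two elements of rank $2$ have a join. Dually, two atoms have at most one common cover.

Now take distinct atoms $y,y'$. The only coatoms which can lie above both are $x^*$ and the $q_j$. If $y,y'<q_j$, then by (a) they have a common cover below $q_j$. Thus if they have no common cover, their join is $x^*$ or $\oh$. Suppose instead that they have a common cover $w$. We have just seen that every $q_j$ above both is above $w$. If $w$ is some $u_i^*$, then $w<x^*$. Otherwise $w$ is some $v_j$, and one of $y,y'$ is an $a_{j,t}$, which is not below $x^*$. In either case $w$ is the join.

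\medskip

(c) By (a) and its dual, the graphs $(x,\oh)$ and $(\zh,x^*)$ are connected. First list the maximal chains of the proper part which contain $x$, following a shelling of $(x,\oh)$. Next list the remaining chains through $x^*$, following a shelling of $(\zh,x^*)$ which begins with the edge $x\lessdot u_0$. The complexes generated by the chains through $x$ and by those through $x^*$ meet exactly in the triangle $\{x,u_0,x^*\}$, so we have a shelling thus far.

The chains not yet listed are
$$
a_{j,t}<v_j<q_j,\qquad q_j^*<v_j^*<a_{j,t}^*,\qquad q_{j'}^*<u_0<q_j\ \ (j,j'\in D).
$$
Append them in any order. Their restrictions are $\{a_{j,t}\}$, $\{a_{j,t}^*\}$, and $\{q_{j'}^*,q_j\}$, respectively.

\medskip

(d) There are $1+3(k-3)+(2k-1)=5k-9$ atoms and $4k-1$ elements of rank $2$. Counting covers gives $\alpha(\{1,2\})=10k-10$, and the list in (c) gives $\alpha(\{1,2,3\})=16k-10$. Now use Proposition~\ref{Dict}.
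\end{proof}

\begin{cor}
For $n=4$ and for every $n\ge6$, Conjecture~\ref{conj} fails for a locally self-dual lattice of rank $n$.
\end{cor}
\begin{proof}
For $n\ge6$, let $P$ be the product of $L_9$ with a chain of length $n-4$. It is a locally self-dual lattice, and it is Cohen--Macaulay because a product of bounded Cohen--Macaulay posets is Cohen--Macaulay~\cite{Bac80}. We have $F_P=F_{L_9}h_{n-4}$ by~\cite{Ehr96}. Pieri's rule then gives $c_{(n-4,2,2)}(P)=c_{(2,2)}(L_9)=-1$.
\end{proof}

\begin{question}
Does Conjecture~\ref{conj} hold for supersolvable lattices?
\end{question}

\section{Layered posets}
\label{lp}

From now on $n\ge2$ is fixed. In this section we introduce the posets used to prove Theorem~\ref{main} and show that they are shellable. We start with two familiar ways of producing shellings.

\begin{lem}\label{Cone}
Let $\Delta$ and $\Gamma$ be pure shellable complexes.
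\begin{enumerate}
\item[(a)] If their vertex sets are disjoint, then the join $\Delta*\Gamma$ is shellable.
\item[(b)] If $\Gamma$ is a subcomplex of $\Delta$ of codimension one and $v$ is a new vertex, then $\Delta\cup(v*\Gamma)$ is pure and shellable.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), order the facets $F\cup F'$ lexicographically. The restrictions are the sets $R(F)\cup R(F')$. For (b), follow a shelling of $\Delta$ by the facets $\{v\}\cup F$, taken in the order of a shelling of $\Gamma$. The new restrictions are the sets $\{v\}\cup R(F)$.
\end{proof}

Given a nonempty poset $Q$ and $m\ge1$, partially order $[m]\times Q$ by
$$
(r,x)<(s,y)\iff r<s \text{ and } x\le y.
$$
Let $\Delta_m(Q)$ be the order complex of this poset, and let $\Delta_0(Q)=\{\emptyset\}$ for every $Q$. The facets of $\Delta_m(Q)$ correspond to the multichains $x_1\le\cdots\le x_m$ of $Q$, so the complex is pure. Say that $Q$ is {\em good} if it is nonempty and $\Delta_m(Q)$ is shellable for all $m\le n-1$.

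Let $X_d$ be the ordinal sum of $d$ antichains with two elements each. Its order complex is a sphere of dimension $d-1$. Part (b) of the next lemma is a shellable version of the theorem of Bj\"orner and Welker on Segre products~\cite{BW05}.

\begin{lem}\label{Good}
The following posets are good.
\begin{enumerate}
\item[(a)] Any poset with a minimum or a maximum.
\item[(b)] Any direct product of good posets.
\item[(c)] The poset $X_d$ for $d\ge n-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By duality we may assume that there is a minimum $x_0$. Order the multichains lexicographically, using a linear extension of the poset. The first facet containing a given face is found by filling each empty position $r$ with $x_r=x_{r-1}$. So we have a shelling, with restrictions $\{(r,x_r)\mid x_r\ne x_{r-1}\}$.

\medskip

(b) A face of $\Delta_m(Q\times Q')$ is a pair of faces, one from $\Delta_m(Q)$ and one from $\Delta_m(Q')$, which occupy the same positions in $[m]$. Order the facets $(F,F')$ lexicographically, using shellings of the two factors. A face of $(F,F')$ lies in no earlier facet exactly when it occupies all the positions of $R(F)$ and all those of $R(F')$.

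\medskip

(c) We show by induction on $m$ that $\Delta_m(X_d)$ is shellable whenever $d\ge m$. This is clear for $m=0$. Otherwise let $e$ be one of the two minimal elements of $X_d$. Then $X_d\setminus\{e\}$ has a minimum, so $\Delta_m(X_d\setminus\{e\})$ is shellable by the proof of (a). Add the vertices $(1,e),\ldots,(m,e)$ in this order. When $(r,e)$ is added, its link is the join of a simplex on $r-1$ vertices with $\Delta_{m-r}(X_{d-1})$. Induction and Lemma~\ref{Cone} finish the proof.
\end{proof}

In what follows, an {\em ideal} of $Q$ is a nonempty down-closed subset and a {\em filter} is a nonempty up-closed subset. The {\em principal} ones are $\dn x=\{y\mid y\le x\}$ and $\up x=\{y\mid y\ge x\}$. For a filter $J$ and an ideal $I$, put
$$
(J\cdot I)=\begin{cases}1&\text{if } J\cap I\ne\emptyset,\\ 0&\text{otherwise.}\end{cases}
$$
A {\em node} is a pair $(I,J)$, consisting of an ideal and a filter, such that $x\le y$ for all $x\in I$ and $y\in J$. The nodes $(\dn x,\up y)$ with $x\le y$ are {\em principal}, and those with $x=y$ are {\em diagonal}.

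Suppose that we are given multisets $N_1,\ldots,N_{n-1}$ of nodes, each containing every diagonal node, as well as a filter $J_{\zh}$ and an ideal $I_{\oh}$ which intersect. Create one element $u$ of rank $s$ for each member of $N_s$, counted with multiplicity, and write $(I_u,J_u)$ for its node. Add an element $\zh$ of rank $0$ and an element $\oh$ of rank $n$. Declare that
\begin{equation}\label{order}
u<v\iff \rk u<\rk v\ \text{ and }\ (J_u\cdot I_v)=1.
\end{equation}
This relation is transitive. Indeed, if $x\in J_u\cap I_v$ and $y\in J_v\cap I_w$, then $x\le y$, and so $y\in J_u\cap I_w$. The interval $P=[\zh,\oh]$ is the {\em layered poset} determined by the data.

\begin{thm}\label{LayerShell}
Let $P$ be a layered poset such that $J_u\cap I_v$ is good whenever $u<v$ in $P$. Then $P$ is graded, with the ranks assigned above, and it is shellable.
\end{thm}
\begin{proof}
Take $u<v$ and let $m=\rk v-\rk u-1$. We prove by induction on $m$ that the order complex of $(u,v)$ is shellable, with all facets of size $m$. This is trivial for $m=0$.

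In each rank, choose one element for each diagonal node, and call the chosen elements {\em basic}. A basic element of intermediate rank with node $(\dn x,\up x)$ lies in $(u,v)$ exactly when $x\in J_u\cap I_v$. Also, $(\up x\cdot\dn y)=1$ exactly when $x\le y$. So the basic elements of $(u,v)$ have order complex $\Delta_m(J_u\cap I_v)$, which is shellable by hypothesis.

Add the other elements of $(u,v)$ one at a time, in weakly increasing order of rank. When $w$ is added, all of $(u,w)$ is already present, while the only elements present above $w$ are the basic elements of $(w,v)$. So the link of $w$ is the join of the order complex of $(u,w)$ with $\Delta_{\rk v-\rk w-1}(J_w\cap I_v)$. The first factor is shellable by induction, and the second by hypothesis. The facets of the join have size $m-1$, so Lemma~\ref{Cone} applies.
\end{proof}

\section{Whitney homology and an exchange rule}
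\label{wh}

The dual Whitney homology of a Cohen--Macaulay poset $P$ of rank $r\ge1$ is
$$
W\!H_i^*(P)=\bigoplus_{\rk x=r-i}\tilde H_{i-2}(x,\oh),
$$
with $W\!H_0^*(P)$ one-dimensional. Its acyclicity says that $\sum_i(-1)^iW\!H_i^*(P)=0$ as a virtual module; see~\cite[Lemma 1.1]{Sun94} and~\cite[\S3]{SS25}. Taking dimensions gives
\begin{equation}\label{acyc}
\sum_{x\in P}\mu(x,\oh)=0.
\end{equation}
This is the only form we will need. It holds in every poset with $\zh\ne\oh$, being the recursion for the M\"obius function $\mu$.

Let $\cI$ and $\cJ$ be the free abelian groups on the ideals and on the filters of a poset $Q$, and extend $(J\cdot I)$ bilinearly. For an ideal $I$ and $x\in I$, put $a_I(x)=-\mu(x,\oh)$, computed in $I$ with a new maximum adjoined. Dually, for a filter $J$ and $y\in J$, put $b_J(y)=-\mu(\zh,y)$, computed in $J$ with a new minimum adjoined. Define
$$
I^\circ=I-\sum_{x\in I}a_I(x)\,\dn x\ \in\cI
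\qquad\text{and}\qquad
J^\circ=J-\sum_{y\in J}b_J(y)\,\up y\ \in\cJ.
$$
Finally, let $\chi(K)$ be the unreduced Euler characteristic of the order complex of a poset $K$, so that $\chi(\emptyset)=0$, and set
$$
e(J,I)=(J\cdot I)-\chi(J\cap I).
$$

\begin{lem}\label{Exchange}
Let $J$ be a filter and $I$ an ideal of $Q$.
\begin{enumerate}
\item[(a)] If $J$ or $I$ is principal, then $e(J,I)=0$.
\item[(b)] We have $(J\cdot I^\circ)=(J^\circ\cdot I)=(J^\circ\cdot I^\circ)=e(J,I)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The intersection is empty, or else it has a minimum or a maximum and so is contractible.

\medskip

(b) Let $K=J\cap I$, and let $\hat K$ be $K$ with a new $\zh$ and $\oh$ adjoined. Since $J$ is a filter, the interval $[x,\oh]$ for $x\in K$ is the same in $\hat K$ as in $I\cup\{\oh\}$. Also, $(J\cdot\dn x)=1$ exactly when $x\in J$. So~\eqref{acyc} for $\hat K$ gives
$$
\sum_{x\in I}a_I(x)\,(J\cdot\dn x)=-\sum_{x\in K}\mu_{\hat K}(x,\oh)=1+\mu_{\hat K}(\zh,\oh)=\chi(K),
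$$
where the last step is Hall's theorem. This proves that $(J\cdot I^\circ)=e(J,I)$, and the second formula is dual. By (a) we now have $(\up y\cdot I^\circ)=0$ for all $y$, whence $(J^\circ\cdot I^\circ)=(J\cdot I^\circ)$.
\end{proof}

To illustrate, let $I=Q=X_2$, with minimal elements $x,x'$ and maximal elements $y,y'$. Then
$$
I^\circ=I+\dn x+\dn x'-\dn y-\dn y'.
$$
No principal filter can detect the exchange of the two negative terms for the three positive ones. But the filter $Q$ does, since $(Q\cdot I^\circ)=1$.

We next show that the numbers $e(J,I)$ can be chosen freely. A {\em signed graph of rank $n$} is a finite set $V$ together with the following data.
\begin{itemize}
\item A function $\rk:V\to\{0,1,\ldots,n\}$ which takes each of the values $0$ and $n$ exactly once, at vertices $v_{\min}$ and $v_{\max}$.
\item A weight $\kappa(v,w)\in\{0,1,-1\}$ for each pair with $\rk v<\rk w$.
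\end{itemize}
We identify the signs $\pm$ with the numbers $\pm1$.

\begin{prop}\label{Gadget}
Given a signed graph $V$ of rank $n$, there is a poset $Q$ having ideals $I_v^+,I_v^-$ and filters $J_v^+,J_v^-$ for each $v\in V$ such that the following hold.
\begin{enumerate}
\item[(a)] We have $x\le y$ for all $x\in I_v^+\cup I_v^-$ and $y\in J_v^+\cup J_v^-$.
\item[(b)] If $\rk v<\rk w$ and $\epsilon,\delta$ are signs, then $J_v^\epsilon\cap I_w^\delta$ is good and
$$
e(J_v^\epsilon,I_w^\delta)=\epsilon\delta\,\kappa(v,w).
$$
\end{enumerate}
\end{prop}
\begin{proof}
We first construct a poset $Q_p$ for each pair $p=(v,w)$ with $\kappa(v,w)\ne0$. Choose $d\ge n+2$ with $(-1)^d=\kappa(v,w)$. Let $Q_p$ be $X_d$ with a minimum $\bot$ and a maximum $\top$ adjoined, and number its levels $0,1,\ldots,d+1$ from the bottom. Fix an element $z$ of level $2$. For $u\in V$ put
$$
q_u=\begin{cases}\bot&\text{if }\rk u\le\rk v,\\ z&\text{if }\rk v<\rk u<\rk w,\\ \top&\text{if }\rk u\ge\rk w.\end{cases}
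$$
In $Q_p$, take $I_u^\pm=\dn q_u$ for $u\ne w$ and $J_u^\pm=\up q_u$ for $u\ne v$. The four remaining sets are unions of levels:
$$
J_v^+=\{\text{levels}\ge1\},\quad J_v^-=\{\text{levels}\ge2\},\quad
I_w^+=\{\text{levels}\le d\},\quad I_w^-=\{\text{levels}\le d-1\}.
$$
Condition (a) holds in $Q_p$, since $I_v^\pm=\{\bot\}$ and $J_w^\pm=\{\top\}$.

Consider $K=J_u^\epsilon\cap I_{u'}^\delta$ in $Q_p$, where $\rk u<\rk u'$. If $(u,u')=p$, then $K\cong X_{d'}$, where $d'$ is $d$ less the number of minus signs among $\epsilon,\delta$. So $K$ is good by Lemma~\ref{Good} (c), and
$$
1-\chi(K)=(-1)^{d'}=\epsilon\delta\,\kappa(v,w).
$$
If $(u,u')\ne p$, then $K$ has a minimum or a maximum, as we now check.
\begin{itemize}
\item If $u\ne v$ and $u'\ne w$, then $K$ is the interval $[q_u,q_{u'}]$, and $q_u\le q_{u'}$.
\item If $u=v$, then $q_{u'}\in\{z,\top\}$ is the maximum of $K$.
\item If $u'=w$, then $q_u\in\{\bot,z\}$ is the minimum of $K$.
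\end{itemize}
In these three cases $K$ is good and $\chi(K)=1$.

Now let $Q$ be the direct product of all the $Q_p$, or a single point if there are none. Define $I_u^\pm$ and $J_u^\pm$ in $Q$ to be the products of the corresponding subsets. Then (a) is immediate. Each intersection in (b) is a product of good posets, and so is good by Lemma~\ref{Good} (b). Its Euler characteristic is the product of those of the factors. All of these equal $1$, except that of the factor $Q_{(v,w)}$ when $\kappa(v,w)\ne0$. The formula for $e$ follows.
\end{proof}

\section{Prescribing the Schur coefficients}
\label{psc}

Call a signed graph {\em balanced} if, for all vertices $v,w$, the sum
$$
t_s(v,w)=\sum_{\rk u=s}\kappa(v,u)\,\kappa(u,w)\qquad(\rk v<s<\rk w)
$$
is unchanged when $s$ is replaced by $\rk v+\rk w-s$. For a nonempty set $S=\{s_1<\cdots<s_k\}\subseteq[n-1]$, define the signed path count
$$
\kappa(S)=\sum\kappa(v_{\min},v_1)\,\kappa(v_1,v_2)\cdots\kappa(v_k,v_{\max}),
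$$
where the sum is over all $v_1,\ldots,v_k\in V$ with $\rk v_i=s_i$.

\begin{thm}\label{Realize}
Let $V$ be a balanced signed graph of rank $n$. There are a shellable, locally rank-symmetric poset $P$ of rank $n$ and a function $\varphi$ such that
$$
\alpha_P(S)=\varphi(\#S)+\kappa(S)
$$
for every nonempty $S\subseteq[n-1]$.
\end{thm}
\begin{proof}
Take $Q$, $I_v^\pm$, and $J_v^\pm$ from Proposition~\ref{Gadget}. Say that an ideal is {\em available at rank $r$} if it is principal or equals some $I_v^\pm$ with $\rk v=r$, and similarly for filters. We identify a node $(I,J)$ with $I\otimes J\in\cI\otimes\cJ$. A multiset of nodes is then a combination of nodes with nonnegative integer coefficients.

\medskip

{\em The construction.} For each $v\in V$ with $0<\rk v<n$, put
$$
Y_v=(I_v^+)^\circ+(I_v^-)^\circ\qquad\text{and}\qquad Z_v=(J_v^+)^\circ+(J_v^-)^\circ.
$$
By Lemma~\ref{Exchange} and Proposition~\ref{Gadget} (b), we have
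\begin{equation}\label{null}
(J\cdot Y_v)=0\qquad\text{and}\qquad(Z_v\cdot I)=0
\end{equation}
whenever $J$ is available at a rank less than $\rk v$ and $I$ is available at a rank greater than $\rk v$.

Choose an integer $C\ge0$ which is at least as large as all the numbers $a_I(x)$ and $b_J(y)$ for $Q$, and define
\begin{equation}\label{Dv}
D_v=(I_v^+)^\circ\otimes(J_v^+)^\circ
\;+\;C\sum_{x\in I_v^+}\dn x\otimes Z_v
\;+\;C\sum_{y\in J_v^+}Y_v\otimes\up y.
\end{equation}
Every term in the expansion of $D_v$ is a node, by Proposition~\ref{Gadget} (a). Apart from terms of the form $\dn x\otimes\up y$, the expansion consists of
$$
I_v^+\otimes J_v^+,\qquad \dn x\otimes J_v^+,\qquad \dn x\otimes J_v^-,\qquad I_v^+\otimes\up y,\qquad I_v^-\otimes\up y,
$$
with respective coefficients $1$, $C-a_{I_v^+}(x)$, $C$, $C-b_{J_v^+}(y)$, and $C$. So only principal nodes can have negative coefficients in $D_v$.

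Let $B$ be a multiple of the sum of all principal nodes, large enough that each principal node has positive coefficient in each of
$$
N_s=B+\sum_{\rk v=s}D_v\qquad(s\in[n-1]).
$$
Then every $N_s$ is a multiset of nodes containing all the diagonal ones. Let $P$ be the layered poset with these multisets and with $J_{\zh}=J^+_{v_{\min}}$ and $I_{\oh}=I^+_{v_{\max}}$. These two sets intersect by Proposition~\ref{Gadget} (b).

\medskip

{\em Shellability.} The ideal and the filter of an element of rank $r$ are available at rank $r$. So if $u<u'$, then the nonempty set $J_u\cap I_{u'}$ either has a minimum or a maximum, or is one of the intersections in Proposition~\ref{Gadget} (b). In both cases it is good. By Theorem~\ref{LayerShell}, the poset $P$ is graded of rank $n$ and shellable.

\medskip

{\em Counting chains.} Define a multilinear expression $[\,J\,|\,T_1\,|\cdots|\,T_k\,|\,I\,]$, for $T_i\in\cI\otimes\cJ$, by
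$$
[\,J\,|\,I_1\otimes J_1\,|\cdots|\,I_k\otimes J_k\,|\,I\,]=(J\cdot I_1)(J_1\cdot I_2)\cdots(J_k\cdot I).
$$
Let $u<u'$ in $P$, and let $\rk u<s_1<\cdots<s_k<\rk u'$ with $k\ge1$. By~\eqref{order}, the number of chains in $(u,u')$ with ranks $s_1,\ldots,s_k$ is
$$
[\,J_u\,|\,N_{s_1}\,|\cdots|\,N_{s_k}\,|\,I_{u'}\,].
$$
Expand each $N_{s_i}$ into $B$ and the summands in~\eqref{Dv}. Every ideal or filter appearing in the $i$th position is available at rank $s_i$. So~\eqref{null} kills all terms which involve some $Y_v$ or $Z_v$. In the remaining terms, each position holds either $B$ or some $(I_v^+)^\circ\otimes(J_v^+)^\circ$. If both kinds occur, then they occur in adjacent positions. The term then vanishes by Lemma~\ref{Exchange}, since $B$ involves only principal ideals and filters. Applying Lemma~\ref{Exchange} (b) and Proposition~\ref{Gadget} (b) to what is left, we find that the number of chains is
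\begin{equation}\label{count}
[\,J_u\,|\,B\,|\cdots|\,B\,|\,I_{u'}\,]
+\sum e(J_u,I_{v_1}^+)\,\kappa(v_1,v_2)\cdots\kappa(v_{k-1},v_k)\,e(J_{v_k}^+,I_{u'}),
\end{equation}
where the sum is over all $v_1,\ldots,v_k$ with $\rk v_i=s_i$. The first term depends on $s_1,\ldots,s_k$ only through $k$.

Taking $u=\zh$ and $u'=\oh$ in~\eqref{count} gives the stated formula for $\alpha_P(S)$.

\medskip

{\em Local rank-symmetry.} Take $k=1$ and $s_1=s$ in~\eqref{count}, so that it counts the elements of rank $s$ in $(u,u')$. The first term is independent of $s$. If $J_u$ or $I_{u'}$ is principal, then the sum is zero. Otherwise $J_u=J_v^\epsilon$ and $I_{u'}=I_w^\delta$ for some $v,w\in V$ with $\rk v=\rk u$ and $\rk w=\rk u'$, and the sum is $\epsilon\delta\,t_s(v,w)$. Since $V$ is balanced, $[u,u']$ is rank-symmetric in either case.
\end{proof}

It remains to choose the graph. Write $\la(S)$ for the partition obtained by sorting $\comp(S)$.

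\begin{lem}\label{Graph}
Given integers $g_\la$ for $\la\vdash n$, there is a balanced signed graph of rank $n$ such that $\kappa(S)=g_{\la(S)}$ for every nonempty $S\subseteq[n-1]$.
\end{lem}
\begin{proof}
View each $\la$ with at least two parts as a multiset, and take $|g_\la|$ disjoint copies of its set of submultisets. The rank of a submultiset is the sum of its parts. Over all $\la$ and all copies, identify the empty submultisets to form $v_{\min}$ and the full ones to form $v_{\max}$.

Suppose that $v$ and $w$ lie in a common copy belonging to $\la$, and that $w$ is obtained from $v$ by adding one part. Let $\kappa(v,w)$ be the sign of $g_\la$ if $v=v_{\min}$, and let it be $1$ otherwise. All other weights are zero.

A path from $v_{\min}$ to $v_{\max}$ of nonzero weight stays within one copy, and amounts to an ordering of the parts of the corresponding $\la$. So a copy belonging to $\la$ contains exactly one such path with rank set $S$ if $\la(S)=\la$, and none otherwise. The weight of this path is the sign of $g_\la$. Hence $\kappa(S)=g_{\la(S)}$.

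A two-step path from $v$ to $w$ of nonzero weight also stays within one copy, where it adds a part $i$ and then a part $j$. Adding $j$ before $i$ instead is a weight-preserving involution on these paths. It moves the middle vertex from rank $s$ to rank $\rk v+\rk w-s$, so the graph is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G=\sum c_\la s_\la$, summed over the partitions of $n$ which are not hooks. Its monomial expansion $G=\sum g_\la m_\la$ has integer coefficients. By Lemma~\ref{Graph} and Theorem~\ref{Realize}, there is a shellable, locally rank-symmetric poset $P$ of rank $n$ with
$$
\alpha_P(S)-g_{\la(S)}=\varphi(\#S)
$$
for all nonempty $S$. There is only one composition of $n$ with a single part. So the coefficient of $M_\gamma$ in $F_P-G$ depends only on $\ell(\gamma)$. By Lemma~\ref{Hooks} (a), $F_P-G$ is a linear combination of hook Schur functions, as required.
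\end{proof}

We can now say exactly how much of Conjecture~\ref{conj} survives, even for skew shapes.

\begin{cor}\label{Skew}
Let $\theta$ be a skew shape with $n$ cells. Then $\langle F_P,s_\theta\rangle\ge0$ for all Cohen--Macaulay, locally rank-symmetric posets $P$ of rank $n$ if and only if $\theta$ contains no $2\times2$ square. Moreover, a single shellable poset violates the inequality for all the other shapes at once.
\end{cor}
\begin{proof}
If $\theta$ contains no square, then use Lemma~\ref{Hooks} (b) and Proposition~\ref{Dict} (b). If it contains one, then $s_\theta$ is a nonempty sum of Schur functions which are not hooks, by Lemma~\ref{Hooks} (c). So it suffices to take all $c_\la=-1$ in Theorem~\ref{main}.
\end{proof}

Schur positivity would have forced the rank numbers to be unimodal. In fact, the nontrivial ones can rise and fall in any symmetric pattern.

\begin{cor}\label{RankNos}
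Let $w_1,\ldots,w_{n-1}$ be integers with $w_i=w_{n-i}$ for all $i$. There are a shellable, locally rank-symmetric poset $P$ of rank $n$ and a constant $c$ such that $W_i(P)=w_i+c$ for all $i\in[n-1]$.
\end{cor}
\begin{proof}
In Theorem~\ref{main}, take $c_{(n-i,i)}=w_i-w_{i-1}$ for $2\le i\le n/2$. Then apply Proposition~\ref{Dict} (c).
\end{proof}

Unlike the posets $L_k$, those of Theorem~\ref{main} are very large, and we do not claim that they are lattices or that they are locally self-dual.

\begin{question}
Does Theorem~\ref{main} remain true for lattices? For locally self-dual posets?
\end{question}

By Theorem~\ref{main}, any nonzero linear form in the $c_\la(P)$ which is always nonnegative must involve a hook. The numbers $\beta_P(S)$ are examples.

\begin{question}
Is every linear form which is nonnegative on all Cohen--Macaulay, locally rank-symmetric posets of rank $n$ a nonnegative combination of the $\beta_P(S)$?
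\end{question}

\end{document}
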